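# Testing for $k$-wise independence in high dimensions: the optimal exponent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many observations are needed to decide whether $d$ binary variables are $k$-wise independent, or at total variation distance at least $\delta$ from every $k$-wise independent distribution? Since 2007, the known lower and upper bounds have been about $d^{k/2}$ and $d^k$. We close this gap in the exponent for the hypothesis with unrestricted margins. For every fixed $k\ge2$, a sample of size $O(d^k/\delta^2)$ suffices. Conversely, for every $\varepsilon>0$, a sample of size $d^{k-\varepsilon}$ is necessary once $\delta$ is below a fixed negative power of $\log d$, even if the margins are known. For constant $\delta$, we prove the lower bound $d^{2k/3-\varepsilon}$. The lower bounds combine a Möbius transform over groups of variables with moment matching along a tree.

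**Keywords.** High dimensional statistics; higher order dependence; minimax lower bound; Möbius transform; sample complexity.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent copies of a random vector $X$ with unknown law $P$ on $\{0,1\}^d$. For a fixed integer $k\ge2$, consider the hypothesis

$$H_k:\quad\text{any } k \text{ coordinates of } X \text{ are mutually independent.}$$

We also write $H_k$ for the set of laws with this property. Neither the margins nor the dependence among more than $k$ coordinates are restricted. Let $n_k(d,\delta)$ be the smallest $n$ for which some test accepts with probability at least $2/3$ whenever $P\in H_k$, and rejects with probability at least $2/3$ whenever

$$\mathrm{TV}(P,H_k):=\inf_{Q\in H_k}\mathrm{TV}(P,Q)\ge\delta .$$

The problem was first studied for fair bits, where all marginal probabilities equal $1/2$. Alon et al. (2003) gave a test using $O(d^{2k}/\delta^2)$ observations. Alon et al. (2007) reduced this to $d^k/\delta^2$ up to logarithms, and proved a lower bound of order $d^{(k-1)/2}/\delta$ for $k>2$. O'Donnell and Zhao (2018) removed the logarithms, proved a lower bound of order $d/\delta^2$ for $k=2$, and pointed out that a quadratic gap remains for every $k\ge2$. Tests for general margins are due to Rubinfeld and Xie (2013); see also Xie (2012), and Chan et al. (2026) for a recent related approximation theorem. We know of no lower bound for general margins beyond those for fair bits. Thus the exponent of $d$ was open even for pairwise independence, where it could have been anywhere between $1$ and $2$.

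Our main result determines this exponent. A bound $n_k(d,\delta)\le d^{\alpha}\,\mathrm{poly}(1/\delta)$ holds if and only if $\alpha\ge k$. In the worst case, testing $H_k$ therefore takes about as many observations as there are $k$-dimensional margins, rather than the square root of that number. The hard distributions are sparse, with all marginal probabilities close to $1/d$ on a logarithmic scale.

Our construction involves a Möbius transform. A related transform is used by Bücher and Pakzad (2022) to test independence in high dimensions, following Deheuvels (1981) and Genest and Rémillard (2004). It splits a distribution into one component for each set of variables, and $H_k$ concerns only the components of order at most $k$. Bücher and Pakzad aggregate those components into test statistics and derive their limit under the stronger hypothesis $H_{4k-3}$. They do not study separation rates. We use the complementary fact that components of order larger than $k$ can be changed without leaving $H_k$. Applied to *groups* of variables, it lets us replace one large atom by smaller ones while keeping all $k$-dimensional margins fixed. We repeat this at many scales, so that each scale hides the next.

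At a single scale, we rely on the established technique of moment matching for Poisson mixtures (Valiant, 2011; Wu and Yang, 2016). It was applied to inequality constraints by Aliakbarpour et al. (2019) and Cheng et al. (2023). Masking a discrepancy by atoms that are rarely observed twice is familiar from two-sample testing (Valiant, 2011). The new ingredient is a recursive version of these ideas that respects the equality constraints of $H_k$ exactly.

Two related questions are not settled here. For $\delta$ independent of $d$, we raise the lower bound on the exponent to $2k/3$, but do not reach $k$. Our lower bounds also do not apply when the margins are restricted to be fair.

Section 2 introduces the building blocks, and Section 3 states the results. The main lower bound is derived in Section 4 from a series of propositions. Section 5 treats constant $\delta$, and Section 6 contains the remaining proofs. Logarithms are natural, and $k\ge2$ is fixed throughout.

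## 2. Building blocks for the hard distributions

We identify a vector in $\{0,1\}^V$ with the subset of $V$ on which it equals one. Let $e_B$ be the unit mass at $B$. For a signed measure $\mu$ on the subsets of $V$, let $|\mu|$ be its variation measure and $\|\mu\|$ the total mass of $|\mu|$. Put

$$\widehat\mu(S)=\mu\{B:B\supset S\}.$$

In particular, $\widehat\mu(\emptyset)$ is the total mass of $\mu$. A law $P$ belongs to $H_k$ if and only if $\widehat P(S)=\prod_{a\in S}\widehat P(\{a\})$ for all $|S|\le k$.

Let $B$ be partitioned into nonempty groups $C_1,\dots,C_g$, and write $C_I=\bigcup_{i\in I}C_i$. The Möbius component of $e_B$ with index $J\subset\{1,\dots,g\}$ is $\sum_{I\subset J}(-1)^{|J\setminus I|}e_{C_I}$. These components sum to $e_B$. Keeping those of order at most $k$ gives

$$\sigma=\sum_{|J|\le k}\ \sum_{I\subset J}(-1)^{|J\setminus I|}e_{C_I}. \tag{2.1}$$

**Lemma 2.1.** *We have $\widehat\sigma(S)=\widehat{e_B}(S)$ for all $|S|\le k$. The measure $\sigma$ is supported on unions of at most $k$ groups, gives mass one to each union of exactly $k$ groups, and satisfies $\|\sigma\|\le(1+2g)^k$.*

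A second, classical, Möbius inversion completes a small measure to a member of $H_k$.

**Lemma 2.2.** *Let $|V|=N$ and $p=1/(4N)$. Let $\omega$ be a nonnegative measure with $\widehat\omega(S)\le p^{|S|}/2$ for all $|S|\le k$. Then there is a nonnegative measure $\varphi$, supported on sets of size at most $k$, such that $\widehat\varphi(S)+\widehat\omega(S)=p^{|S|}$ for all $|S|\le k$.*

Repeated use of Lemma 2.1 leads to the following structure.

**Definition 2.3.** Let $|V|=N$. Consider a rooted forest with $R$ roots, in which every inner node has $b\ge2$ children and every leaf is at distance $\ell\ge1$ from its root. Each node $v$ carries a set $B_v\subset V$, and each inner node carries a signed measure $\rho_v$ on the subsets of $V$. We call this a *splitting forest* of width $M$ and load $K$ if the following conditions hold.

- **(F1)** For every inner node $v$, the measure $\kappa_v=\sum_{u\text{ child of }v}e_{B_u}+\rho_v-e_{B_v}$ satisfies $\widehat{\kappa_v}(S)=0$ for all $|S|\le k$.
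- **(F2)** The sets at the leaves are distinct and have size $k$, and their number satisfies $Rb^\ell\ge(N/k)^k$. None of them is contained in an atom of any $\rho_v$.
- **(F3)** A set $S$ with $|S|\le k$ is contained in $B_v$ for at most $(N/k)^{k-|S|}$ roots $v$.
- **(F4)** We have $1+b+\|\rho_v\|\le M$ for every inner node $v$, and $\sum_{v\text{ inner}}\widehat{|\rho_v|}(S)\le(K-1)N^{k-|S|}$ for all $|S|\le k$.

The *height* of a node is its distance from the leaves below it. The width will limit the sample size, and the load will limit the separation $\delta$.

## 3. Bounds on the sample size

**Theorem 3.1.**

*(i) There is a constant $C=C(k)$ such that $n_k(d,\delta)\le Cd^k/\delta^2$ for all $d\ge k$ and $\delta\in(0,1)$.*

*(ii) For every $\varepsilon>0$ there is a constant $C=C(k,\varepsilon)$ such that, for all sufficiently large $d$,*

$$n_k(d,\delta)\ge d^{k-\varepsilon}\qquad\text{for all }\delta\le(\log d)^{-C}.$$

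**Corollary 3.2.** *If $\log(1/\delta_d)/\log\log d\to\infty$ and $\log(1/\delta_d)/\log d\to0$, then*

$$n_k(d,\delta_d)=d^{k+o(1)}.$$

*Moreover, there are constants $C,\beta$ with $n_k(d,\delta)\le Cd^\alpha\delta^{-\beta}$ for all $d$ and $\delta$ if and only if $\alpha\ge k$.*

The corollary is immediate from the theorem. The same construction gives a bound for constant separation.

**Theorem 3.3.** *For every $\varepsilon>0$ and all sufficiently large $d$, we have $n_k(d,4^{-k-4})\ge d^{2k/3-\varepsilon}$.*

For pairwise independence, the earlier lower bound of order $d$ thus becomes $d^{2-\varepsilon}$ at polylogarithmic separation and $d^{4/3-\varepsilon}$ at constant separation.

**Remark 3.4 (Known margins and larger alphabets).** The null distributions in our proofs have all marginal probabilities equal to one deterministic number $p$. Both lower bounds therefore persist when the margins are known. They also hold over any larger alphabet, because merging all nonzero symbols preserves $H_k$ and does not increase total variation distances.

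## 4. Proof of the lower bound in Theorem 3.1

Steps 1 to 3 turn an arbitrary splitting forest into a lower bound, and Step 4 supplies a suitable forest. Propositions 4.1, 4.2, 4.3 and 4.5 are proved in Section 6.

**Step 1: Two priors.** Fix a splitting forest and an integer $L\ge2$, and put

$$c=\ell L,\qquad h=2c,\qquad \theta=h^{-L},\qquad p=\frac1{4N},\qquad w=\frac{p^k}{2hK}.$$

For $1\le i\le\ell$, let $\nu_i$ be the uniform distribution on $\mathcal X_i=\{(i-1)L,\dots,iL-1\}$. Let $l_x$, $x\in\mathcal X_i$, be the Lagrange interpolation polynomials for these $L$ points, and define

$$\nu_i'=\nu_i+\theta\Big(e_h-\sum_{x\in\mathcal X_i}l_x(h)\,e_x\Big).$$

Then $\nu_i$ and $\nu_i'$ integrate every polynomial of degree less than $L$ to the same value. Since $|l_x(h)|\le h^{L-1}$ and $h\ge2L$, we have $\nu_i'(\{x\})\ge\nu_i(\{x\})/2$ on $\mathcal X_i$. Hence $\nu_i'$ is a probability measure, with mass $\theta$ at $h$.

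We attach a number $\xi_v$ to each node, with $\xi_v=0$ at the leaves, and a number $\tau_v$ to each root.

- *Null prior.* The values at the inner nodes are independent, with $\xi_v\sim\nu_i$ at height $i$. At each root, $\tau_v=c-\xi_v$.
- *Alternative prior.* Call $v$ *hot* if $\xi_v=h$. The values are drawn from the roots downwards, independently given the earlier ones. An inner node of height $i$ uses $\nu_i'$ if it is a root or has a hot parent, and uses $\nu_i$ otherwise. At each root, $\tau_v=\tau(\xi_v)$, where $\tau(h)=0$ and $\tau(x)=(c-x)\nu_\ell(\{x\})/\nu_\ell'(\{x\})$ for $x\in\mathcal X_\ell$.

By construction,

$$\tau(x)\,\nu_\ell'(dx)=(c-x)\,\nu_\ell(dx),\qquad 0\le\tau(x)\le2(c-x)\quad(x\in\mathcal X_\ell). \tag{4.1}$$

Next, let

$$\omega=w\Big(c\sum_{v\text{ root}}e_{B_v}+h\sum_{v\text{ inner}}|\rho_v|\Big).$$

By (F3) and (F4), $\widehat\omega(S)\le whKN^{k-|S|}\le p^{|S|}/2$ for $|S|\le k$. Let $\varphi$ be the deterministic measure from Lemma 2.2. Writing $\bar v$ for the parent of $v$, define

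$$\mu=\varphi+w\sum_{v\text{ root}}\tau_ve_{B_v}+w\sum_{v\text{ not a root}}(\xi_{\bar v}-\xi_v)e_{B_v}+w\sum_{v\text{ inner}}\big(h|\rho_v|+\xi_v\rho_v\big). \tag{4.2}$$

Under either prior, $h\ge\xi_{\bar v}\ge\xi_v\ge0$ and $\tau_v\ge0$. Every summand in (4.2) is therefore a nonnegative measure. Call the set at a leaf *heavy* if the parent of that leaf is hot.

**Proposition 4.1.** *Under the null prior, $\mu$ is a law in $H_k$ with all marginal probabilities equal to $p$. Under the alternative prior, the total mass $Z$ of $\mu$ satisfies $|Z-1|\le1/256$. Moreover, the law $P=\mu/Z$, with marginal probabilities $p_a$, satisfies*

$$\frac p2\le p_a\le2p,\qquad \widehat P(\{a,a'\})\le2p_ap_{a'}\quad(a\ne a'),$$

*and $P(X=S)\ge\big(1+\frac1{8K}\big)\prod_{a\in S}p_a$ for every heavy set $S$.*

**Step 2: The priors are hard to distinguish.** Let $\Pi_0$ and $\Pi_1$ be the laws of a Poisson process with intensity $2n\mu$, where $\mu$ is drawn from the null prior and the alternative prior, respectively.

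**Proposition 4.2.** *If $y:=np^k/K\le1$, then*

$$\mathrm{TV}(\Pi_0,\Pi_1)\le R\big\{2y^2+b^\ell(2My)^L\big\}.$$

**Step 3: Separation from $H_k$.** A heavy set occurs more often than $H_k$ permits, but heavy sets are rare. Independent copies of the construction remove this loss. The next statement also accounts for members of $H_k$ whose margins differ from those of $P$.

**Proposition 4.3.** *Let $P=P_1\otimes\dots\otimes P_r$, where the factors live on disjoint sets of coordinates $V_1,\dots,V_r$. Suppose that the marginal probabilities $p_a$ are positive, that $\sum_{a\in V_j}p_a\le1$, and that $\widehat{P_j}(\{a,a'\})\le2p_ap_{a'}$ for distinct $a,a'\in V_j$. Let $\eta\in(0,1]$, and let $\mathcal J_j$ be a family of $k$-subsets of $V_j$ such that $P_j(X=S)\ge(1+\eta)\prod_{a\in S}p_a$ for all $S\in\mathcal J_j$. If*

$$\Lambda:=\sum_{j=1}^r\sum_{S\in\mathcal J_j}\prod_{a\in S}p_a\ \ge\ 100\,k^2\,49^k\,\eta^{-3},$$

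*then $\mathrm{TV}(P,H_k)\ge\eta/8$.*

Together, the three propositions give the following reduction.

**Proposition 4.4.** *There is a constant $C_k$ with the following property. Given a splitting forest and $L\ge2$, put $r=\lceil C_kK^3(2\ell L)^{\ell L}\rceil$. If $d\ge rN$ and*

$$10\log d\ \le\ n\ \le\ N^k\min\big\{(rR)^{-1/2},\ M^{-1}d^{-k/L}\big\}, \tag{4.3}$$

*then $n_k\big(d,\frac1{64K}\big)>n$.*

*Proof.* Draw $r$ independent copies of $\mu$ from one of the priors, normalize them, and place them on disjoint sets of $N$ coordinates. Let $P$ be their product, completed by independent Bernoulli$(p)$ variables on the remaining coordinates. Under the null prior, $P\in H_k$.

Under the alternative prior, the number $A$ of heavy sets in all copies is a sum of $rR$ independent variables, each with values in $[0,b^\ell]$ and mean $(b\theta)^\ell$. Hence $\operatorname{Var}A\le b^\ell\,\mathbb EA$. By Chebyshev's inequality, $A\ge\mathbb EA/2$ with probability at least $1-4/(rR\theta^\ell)$. On this event, (F2) and Proposition 4.1 give

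$$\Lambda\ge\tfrac12\,r\theta^\ell(N/k)^k(p/2)^k=\tfrac12\,r\theta^\ell(8k)^{-k}.$$

Now $r\theta^\ell\ge C_kK^3$. If $C_k$ is large enough, Proposition 4.3 with $\eta=1/(8K)$ shows that $\mathrm{TV}(P,H_k)\ge1/(64K)$ with probability at least $0.99$. The additional coordinates cannot decrease this distance.

By (4.3), $y\le\frac1{16}\min\{(rR)^{-1/2},M^{-1}d^{-k/L}\}$. Since the leaves carry distinct $k$-sets, $rRb^\ell\le rN^k\le d^k$. Proposition 4.2 therefore yields

$$\mathrm{TV}(\Pi_0^{\otimes r},\Pi_1^{\otimes r})\le\tfrac2{256}+8^{-L}<0.03 .$$

Each of the $r$ Poisson processes has at least $n$ points, except with probability at most $e^{-n/5}\le d^{-2}$. Ordering the points at random and keeping the first $n$ gives independent observations from the corresponding factor of $P$. The two mixture laws of $(X_1,\dots,X_n)$ are thus within total variation distance $0.03+2/d\le0.05$, where we used $d\ge r\ge100$.

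A valid test would reject with probability at most $1/3$ under the first mixture and at least $0.99\cdot2/3$ under the second. This is impossible. ∎

**Step 4: A deep forest of small load.**

**Proposition 4.5.** *For all integers $G\ge2$ and $\ell\ge1$, there is a splitting forest with $N=kG^\ell$, $R=1$, $M\le CG^k$ and $K\le CG^{2k}\ell^2\log N$, where $C$ depends only on $k$.*

To prove Theorem 3.1(ii), we may assume $\varepsilon<1$. Let

$$L=\lceil4k/\varepsilon\rceil,\qquad G=\lceil(\log d)^{L^2}\rceil,$$

and let $\ell$ be the largest integer with $kG^\ell\le d^{1-2/L}$. For large $d$, we have $1\le\ell\le\log d/(L^2\log\log d)$ and $2\ell L\le\log d$. It follows that $(2\ell L)^{\ell L}\le d^{1/L}$.

The numbers $G$, $M$ and $K$ are bounded by a power of $\log d$ that depends only on $k$ and $\varepsilon$. Thus $r\le d^{2/L}$ and $rN\le d$ for large $d$. Since $N\ge d^{1-2/L}/G$, the right-hand side of (4.3) is at least

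$$d^{k-3k/L}G^{-k}M^{-1}\ge2d^{k-\varepsilon}.$$

Proposition 4.4 applies with $n=\lceil d^{k-\varepsilon}\rceil$. As $n_k(d,\delta)$ is nonincreasing in $\delta$, the assertion follows. ∎

## 5. Results for constant separation

The load in Proposition 4.5 is unbounded. A forest of height one with many roots has bounded load, at the cost of a smaller exponent.

*Proof of Theorem 3.3.* Let $q$ be a large prime, $s=\lfloor\sqrt q\rfloor$, and $V=\{1,\dots,s\}\times\mathbb F_q$, so that $N=sq$. The roots carry the graphs over $\{1,\dots,s\}$ of the $R=q^k$ polynomials over $\mathbb F_q$ of degree less than $k$. The children of a root $v$ carry the $b=\binom sk$ subsets of $B_v$ of size $k$.

Apply Lemma 2.1 to the partition of $B_v$ into singletons, and let $\rho_v$ be the restriction of $\sigma$ to sets of size less than $k$. Then (F1) holds, and we may take $M=1+(1+2s)^k$.

A set $S$ with $|S|\le k$ lies on at most $q^{k-|S|}$ graphs. This gives (F3) and shows that the leaves carry distinct sets. Since $Rb\ge q^k(s/k)^k$, condition (F2) holds as well.

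By (2.1), the number $\widehat{|\rho_v|}(S)$ is at most $2^k$ times the number of sets $J$ with $S\subset J\subset B_v$ and $|J|\le k$. Therefore

$$\sum_v\widehat{|\rho_v|}(S)\le q^{k-|S|}\,2^k(1+s)^{k-|S|}\le4^kN^{k-|S|},$$

and (F4) holds with $K=4^{k+1}$.

Fix an integer $L\ge2$ with $L>k/\varepsilon$. The number $r$ in Proposition 4.4 then does not depend on $d$. By Bertrand's postulate, we can choose $q$ between $\frac12(d/r)^{2/3}$ and $(d/r)^{2/3}$. Then $rN\le d$, the number $N$ is of order $d$, and both $R^{1/2}$ and $M$ are of order $d^{k/3}$. The right-hand side of (4.3) is of order $d^{2k/3-k/L}$, and $1/(64K)=4^{-k-4}$. Proposition 4.4 gives the claim. ∎

## 6. Remaining proofs and auxiliary results

### 6.1. Proofs for the building blocks

*Proof of Lemma 2.1.* If $S\not\subset B$, both sides of the claimed identity vanish. Otherwise, let $U$ index the groups that meet $S$, so that $|U|\le k$. Then

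$$\sum_{I\subset J}(-1)^{|J\setminus I|}\mathbf 1\{U\subset I\}=\mathbf 1\{J=U\},$$

and summing over $|J|\le k$ gives $\widehat\sigma(S)=1$. A union of exactly $k$ groups occurs in (2.1) only for $I=J$. Finally, $\|\sigma\|\le\sum_{j\le k}\binom gj2^j\le(1+2g)^k$. ∎

*Proof of Lemma 2.2.* For $|T|\le k$, put $f(T)=p^{|T|}-\widehat\omega(T)$, which lies between $p^{|T|}/2$ and $p^{|T|}$. For $|S|\le k$, define

$$\varphi(\{S\})=\sum_{T\supset S,\ |T|\le k}(-1)^{|T\setminus S|}f(T).$$

Möbius inversion gives $\widehat\varphi(S)=f(S)$. Moreover,

$$\varphi(\{S\})\ge p^{|S|}\Big\{\tfrac12-\big((1+p)^N-1\big)\Big\}\ge p^{|S|}\big(\tfrac32-e^{1/4}\big)>0.\qquad∎$$

### 6.2. Proofs for Step 1

*Proof of Proposition 4.1.* Rearranging (4.2) gives

$$\mu=\varphi+\omega+w\sum_{v\text{ inner}}\xi_v\kappa_v+w\sum_{v\text{ root}}(\tau_v+\xi_v-c)\,e_{B_v}.$$

Under the null prior, the last sum vanishes. By (F1) and Lemma 2.2, $\widehat\mu(S)=p^{|S|}$ for all $|S|\le k$, including $S=\emptyset$. This proves the first assertion.

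Under the alternative prior, $|\tau_v+\xi_v-c|\le c$. This follows from (4.1) if $v$ is not hot, and from $h=2c$ if it is. Put $\gamma=1/(4K)\le1/4$, so that $wc=\gamma p^k$. By (F3),

$$\big|\widehat\mu(S)/p^{|S|}-1\big|\le\gamma\,(4k)^{-(k-|S|)},\qquad|S|\le k. \tag{6.1}$$

Taking $|S|=0,1,2$ gives relative errors of at most $1/256$, $1/32$ and $1/4$, respectively. The bounds on $Z$, $p_a$ and $\widehat P(\{a,a'\})$ follow.

Let $S$ be heavy. By (F2) and (F3), $\widehat\omega(S)\le wc$. Since $|S|=k$, we obtain $\varphi(\{S\})=\widehat\varphi(S)\ge p^k-wc$. The leaf carrying $S$ contributes a further mass $wh$ in (4.2). Thus $\mu(\{S\})\ge(1+\gamma)p^k$, and (6.1) yields

$$\frac{P(X=S)}{\prod_{a\in S}p_a}\ge\frac{Z^{k-1}(1+\gamma)}{\{1+\gamma/(4k)\}^k}\ge\Big(1-\frac\gamma{64}\Big)(1+\gamma)\Big(1-\frac\gamma4\Big)\ge1+\frac\gamma2.\qquad∎$$

### 6.3. Results and proofs for Step 2

We use the following form of the usual moment matching bound.

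**Lemma 6.1.** *Let $1\le i\le\ell$ and $\lambda>0$. For $x\in[(i-1)L,h]$, let $\Phi(x)$ be a finite mixture, with weights not depending on $x$, of laws of the form $\bigotimes_s\mathrm{Poi}\{\lambda(\alpha_s+\beta_sx)\}$. Suppose that all Poisson parameters are nonnegative on this interval, and that $\sum_s|\beta_s|\le M$ in every component. Then*

$$\mathrm{TV}\Big(\int\Phi\,d\nu_i,\ \int\Phi\,d\nu_i'\Big)\le(2\lambda hM)^L .$$

*Proof.* Let $D_s$ be the operator on measures that increases coordinate $s$ by one. Differentiating a component in $x$ amounts to applying $\lambda\sum_s\beta_s(D_s-\mathrm{Id})$, an operator of norm at most $2\lambda M$. Hence $\|\Phi^{(L)}(x)\|\le(2\lambda M)^L$.

Expand $\Phi$ around $(i-1)L$. The Taylor polynomial of degree $L-1$ has the same integral under $\nu_i$ and $\nu_i'$. The remainder has norm at most $(2\lambda hM)^L$. The claim follows because $\mathrm{TV}$ is half the norm of the difference. ∎

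*Proof of Proposition 4.2.* Put $\lambda=2nw$, so that $\lambda h=y$, and put $\zeta=(2My)^L$. Record a separate Poisson count for every atom of every summand in (4.2). Given the values $\xi_v$, these counts are independent, and the Poisson process is a function of them. It therefore suffices to compare their laws. The counts belonging to $\varphi$ have the same law under both priors and are independent of the rest, so we omit them.

For an inner node $v$, let $Y_v$ collect two kinds of counts: those of the summands $e_{B_u}$ for strict descendants $u$ of $v$, and those of the summands $h|\rho_u|+\xi_u\rho_u$ for inner nodes $u$ in the subtree of $v$, including $v$ itself.

Suppose that $v$ has height $i$. For $x\in[(i-1)L,h]$, let $F_v(x)$ be the law of $Y_v$ when $\xi_v=x$ and the descendants of $v$ follow the null prior. All Poisson parameters are nonnegative on this interval. They are affine in $x$, and their absolute slopes sum to $\lambda(b+\|\rho_v\|)$.

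Let $F_v^*$ be the law of $Y_v$ under the alternative prior, given that $v$ is hot. Given instead that $\xi_v=x\ne h$, this law is $F_v(x)$. Define

$$\Delta_i=\max_{v\text{ of height }i}\mathrm{TV}\big(F_v^*,F_v(h)\big).$$

Since all leaves have value zero, $\Delta_1=0$.

Let $i\ge2$. Under both $F_v^*$ and $F_v(h)$, the counts belonging to $\rho_v$ have the same law. They are independent of the remaining counts, which form $b$ independent blocks, one for each child $u$. The block of $u$ consists of the count of $e_{B_u}$ and of $Y_u$. Put

$$\Phi_u(x)=\mathrm{Poi}\{\lambda(h-x)\}\otimes F_u(x).$$

Under $F_v(h)$, the block has law $\int\Phi_u\,d\nu_{i-1}$. Under $F_v^*$, it has law $\int\Phi_u\,d\nu_{i-1}'$, except that $F_u(h)$ is replaced by $F_u^*$. By (F4) and Lemma 6.1, $\Delta_i\le b(\zeta+\Delta_{i-1})$. Consequently,

$$\zeta+\Delta_\ell\le(1+b+\dots+b^{\ell-1})\zeta\le b^\ell\zeta. \tag{6.2}$$

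Now let $v$ be a root, and consider the count of $e_{B_v}$ together with $Y_v$. Under the null prior, this pair has law

$$\int\mathrm{Poi}\{\lambda(c-x)\}\otimes F_v(x)\,\nu_\ell(dx).$$

Under the alternative prior, its law is within distance $\Delta_\ell$ of

$$\int\mathrm{Poi}\{\lambda\tau(x)\}\otimes F_v(x)\,\nu_\ell'(dx).$$

In both displays, the displayed Poisson parameter $t$ is at most $y\le1$. Replacing $\mathrm{Poi}(t)$ by the Bernoulli law $e_0+t(e_1-e_0)$ changes each mixture by at most $y^2$ in total variation. After this replacement, the terms linear in $t$ agree by (4.1). The remaining difference is $e_0\otimes\int F_v\,d(\nu_\ell-\nu_\ell')$, which contributes at most $\zeta$ by Lemma 6.1.

By (6.2), the distance for one tree is thus at most $2y^2+b^\ell\zeta$. The $R$ trees are independent under both priors, and the claim follows. ∎

### 6.4. Proofs for Step 3

*Proof of Proposition 4.3.* Let $Q\in H_k$ have marginal probabilities $q_a$. We may assume $\mathrm{TV}(P,Q)\le1/2$. In this proof, $X_a$ denotes coordinate $a$ of $X$.

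We first compare the margins. Put

$$u_a=\frac{q_a-p_a}{q_a+p_a},\qquad U=\sum_au_aX_a,\qquad\chi=\sum_a\frac{(q_a-p_a)^2}{q_a+p_a}.$$

Then $\mathbb E_QU-\mathbb E_PU=\chi$. Pairwise independence gives $\operatorname{Var}_QU\le\chi$. By the assumptions on $P$ and the Cauchy–Schwarz inequality,

$$\operatorname{Var}_PU\le\sum_j\Big\{\sum_{a\in V_j}u_a^2p_a+2\Big(\sum_{a\in V_j}|u_a|p_a\Big)^2\Big\}\le3\chi .$$

If $\chi>0$, Chebyshev's inequality at the midpoint of the two means gives $\mathrm{TV}(P,Q)\ge1-16/\chi$. Hence $\chi\le32$.

Let $\alpha_j=(\sqrt{p_a})_{a\in V_j}$ and $\beta_j=(\sqrt{q_a})_{a\in V_j}$. In Euclidean norm, $\sum_j\|\alpha_j-\beta_j\|^2\le\chi\le32$. Also $\|\alpha_j\|\le1$, and so $\|\beta_j\|\le7$. Telescoping gives

$$\|\alpha_j^{\otimes k}-\beta_j^{\otimes k}\|\le k\,7^{k-1}\|\alpha_j-\beta_j\|.$$

Define $\Lambda_Q$ like $\Lambda$, with $q_a$ in place of $p_a$. Restrict the tensors to the entries indexed by $\mathcal J_j$, concatenate them over $j$, and apply the triangle inequality. This yields

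$$\sqrt{\Lambda_Q}\le\sqrt\Lambda+k\,7^k\le(1+\eta/10)\sqrt\Lambda .$$

In particular, $\Lambda_Q\le(1+\eta/4)\Lambda$.

Finally, let $W$ be the number of indices $j$ with $X\cap V_j\in\mathcal J_j$, and put $t=(1+3\eta/4)\Lambda$. Since $Q\in H_k$, we have $\mathbb E_QW\le\Lambda_Q$. Markov's inequality gives

$$Q(W\ge t)\le\frac{1+\eta/4}{1+3\eta/4}\le1-\frac\eta4 .$$

Under $P$, the variable $W$ is a sum of independent indicators with mean $m\ge(1+\eta)\Lambda$. Thus $m-t\ge m\eta/8$, and Chebyshev's inequality gives $P(W<t)\le64/(\eta^2m)\le\eta/8$. It follows that $\mathrm{TV}(P,Q)\ge\eta/8$. ∎

### 6.5. Proofs for Step 4

*Proof of Proposition 4.5.* Divide $V$ into parts $V^1,\dots,V^k$ of size $G^\ell$, and let the root carry $V$. A node $v$ of height $i\ge1$ will carry a set with $G^i$ elements in each part. Split each $B_v\cap V^j$ uniformly at random into $G$ groups of equal size, independently for different parts and nodes. The children of $v$ carry the $b=G^k$ unions of one group from each part.

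Apply Lemma 2.1 to these $kG$ groups, and let $\rho_v$ be $\sigma$ minus the unit masses at the children. Then (F1) holds, and we may take $M=1+(1+2kG)^k$. The leaves carry each $k$-set with one element in every part exactly once, whereas every atom of $\rho_v$ misses some part. This proves (F2). Condition (F3) holds because there is only one root.

It remains to bound the load. Let $m(S)$ be the number of inner nodes $v$ with $S\subset B_v$. The atoms of $\rho_v$ are subsets of $B_v$, and $|B_v|\ge k$. Therefore

$$\sum_v\widehat{|\rho_v|}(S)\le M\,m(S)\le MN^{k-|S|}\max_{|T|=k}m(T). \tag{6.3}$$

Fix a $k$-set $T$, and let $z$ be the number of parts that it misses. Given $T\subset B_v$, let $A$ be the number of children of $v$ whose sets contain $T$. Then $A=G^z$ if every nonempty $T\cap V^j$ falls into a single group, and $A=0$ otherwise. The first event has probability at most

$$\prod_{j:\,T\cap V^j\ne\emptyset}G^{-(|T\cap V^j|-1)}=G^{-z}.$$

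Thus $\mathbb EA\le1$ and $A\le G^k$. Using $e^x\le1+x+x^2$ on $[0,1]$, we obtain

$$\mathbb Ee^{tA}\le\exp(t+G^kt^2),\qquad0\le t\le G^{-k}.$$

Let $m_i$ be the number of nodes at distance $i$ from the root whose sets contain $T$, so that $m_0=1$. Conditioning on the previous generation gives

$$\mathbb Ee^{tm_{i+1}}\le\mathbb Ee^{(t+G^kt^2)m_i}.$$

Start from $t_0=1/(4\ell G^k)$. As long as $t\le2t_0$, the map $t\mapsto t+G^kt^2$ increases $t$ by at most $t_0/\ell$. Its first $\ell$ iterates therefore stay at most $2t_0$, and $\mathbb Ee^{t_0m_i}\le e^{2t_0}<2$ for all $i\le\ell$.

By Markov's inequality, $m_i$ exceeds $(k+2)(\log N)/t_0$ with probability at most $2N^{-k-2}$. There are at most $\ell N^k$ pairs $(i,T)$ with $i<\ell$, and $2\ell<N^2$. Hence some choice of the partitions satisfies

$$\max_{|T|=k}m(T)\le4(k+2)\,\ell^2G^k\log N .$$

Together with (6.3), this proves the bound on $K$. ∎

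### 6.6. Proof of the upper bound in Theorem 3.1

We combine the duality between bounded independence and sandwiching polynomials (Bazzi, 2009) with a minimum distance argument.

For $\pi\in[0,1]^d$, let $H_k(\pi)$ be the polytope of laws in $H_k$ with marginal probabilities $\pi$. Let $\mathbb E_\pi$ denote expectation under the corresponding product law. For any law $P$, the minimax theorem gives

$$\mathrm{TV}\{P,H_k(\pi)\}=\max_{0\le f\le1}\Big\{\mathbb E_Pf-\max_{Q\in H_k(\pi)}\mathbb E_Qf\Big\}.$$

By linear programming duality, the inner maximum equals the minimum of $\mathbb E_\pi g$ over polynomials $g\ge f$ of degree at most $k$. For given $g\ge0$, the best admissible $f$ is $\min(g,1)$. Hence

$$\mathrm{TV}(P,H_k)=\inf_\pi\ \sup_{g\ge0,\ \deg g\le k}\big\{\mathbb E_P\min(g,1)-\mathbb E_\pi g\big\}.$$

Let $P_n$ be the empirical distribution, and let $\mathcal A$ be the class of sets $\{g>0\}$ with $\deg g\le k$. Since $\min(g,1)=\int_0^1\mathbf 1\{g-t>0\}\,dt$ for $g\ge0$, we obtain

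$$\big|\mathrm{TV}(P_n,H_k)-\mathrm{TV}(P,H_k)\big|\le\sup_{A\in\mathcal A}|P_n(A)-P(A)|. \tag{6.4}$$

We use two standard facts (Devroye and Lugosi, 2001, Chapters 3 and 4). First, the positivity sets of a $D$-dimensional vector space of functions have VC dimension at most $D$. Second, for a class of VC dimension at most $D$, the supremum in (6.4) has expectation at most $C\sqrt{D/n}$, with a universal constant $C$.

Here $D\le(d+1)^k$. By Markov's inequality, the test that rejects when $\mathrm{TV}(P_n,H_k)\ge\delta/2$ has both error probabilities at most $1/3$ once $n\ge36C^2(d+1)^k/\delta^2$. ∎
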